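# Schurian-finite blocks of Hecke algebras: quantum characteristic two and higher levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the classification of Schurian-finite (equivalently, τ-tilting finite) blocks of type A Hecke algebras and symmetric groups by settling quantum characteristic e = 2. Unlike for e ≥ 3, the answer depends on the core and on the characteristic, and it includes wild blocks. We also show that Schurian-infiniteness passes from characteristic zero to every characteristic, and we extend the infiniteness theorem of Ariki, Lyle and Speyer to Ariki–Koike algebras of every level.

## 1. Introduction

Let F be an algebraically closed field of characteristic p ≥ 0. A module M over a finite-dimensional F-algebra is *Schurian*, or a *brick*, if End(M) = F. The algebra is *Schurian-finite* if it has finitely many bricks up to isomorphism. By [DIJ], this is equivalent to τ-tilting finiteness.

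**Previous results.** Ariki, Lyle and Speyer [ALS] proved that for e ≥ 3 a block of a type A Hecke algebra is Schurian-finite if and only if its weight is at most 1.

For e = 2, blocks of weight at most 1 are representation-finite. Blocks of weight 2 are Schurian-finite if p ≠ 2, by work of Ariki and Wang, and so is FS₄ if p = 2 (see [Wa] and [ALS, §1]). The wild blocks, those of weight at least 3, were left open. The sequel [ALSW] treats most blocks in level two, again assuming e ≥ 3.

**New results.** Let Hₙ be the Hecke algebra of Sₙ at q = −1, so that Hₙ = FSₙ if p = 2. Let B(k,w) be the block of weight w with 2-core κ_k = (k, k−1, …, 1), where k ≥ 0.

**Theorem A.** *The block B(k,w) is Schurian-finite if and only if one of the following holds:*

1. *w ≤ 2;*
2. *w = 3, and either p ≠ 3 or k ≤ 1;*
3. *w = 4, k ≥ 2 and p ∉ {2,3}.*

Together with [ALS], this decides every block of every type A Hecke algebra. It has the following consequences.

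- In every characteristic, Hₙ is Schurian-finite if and only if n ≤ 7.
- A p-block of a symmetric group of weight w is τ-tilting finite if and only if w ≤ 1, or p = 2 and w ≤ 3.
- The Chuang–Rouquier derived equivalences do not preserve τ-tilting finiteness: compare B(1,4) and B(2,4) over ℂ. Aihara [Ai] recently disproved the conjecture that τ-tilting finite symmetric algebras are tilting-discrete. Theorem A shows that it fails even for Hecke algebras.

Much of [ALS] deals with adjustment matrices. The next theorem makes this unnecessary when proving infiniteness. Write R^Λ(β) for the cyclotomic KLR algebra of type A⁽¹⁾_{e−1}. By [BK1], blocks of Ariki–Koike algebras whose parameters are powers of q have this form, as do blocks of symmetric groups.

**Theorem B.** *Let p > 0, and let K be an algebraic closure of the fraction field of the Witt ring W(F). If R^Λ(β) is Schurian-finite over F, then it is Schurian-finite over K.*

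The *depth* of a nonzero block R^Λ(β) is the largest d such that Λ − β + dδ is a weight of V(Λ), where δ is the null root. In level one this is the weight of the block.

**Theorem C.** *Let R^Λ(β) be a block of depth d of an Ariki–Koike algebra of any level. Up to Morita equivalence, some type A block of weight d is a quotient of an idempotent truncation of R^Λ(β). Hence R^Λ(β) is Schurian-infinite if e ≥ 3 and d ≥ 2, or if e = 2 and d ≥ 5.*

The last assertion was known for e ≥ 3 in levels one [ALS] and two [ALSW]. We do not classify the higher-level blocks of smaller depth.

## 2. General tools

From now on, *finite* and *infinite*, applied to algebras, mean Schurian-finite and Schurian-infinite. A *corner* of A is an algebra eAe with e idempotent.

A *complex* is a map f: P → Q of finitely generated projectives, placed in degrees −1 and 0. A complex T is *rigid* (presilting) if Hom(T,T[1]) = 0 in the homotopy category. Equivalently, the map

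End(P) ⊕ End(Q) → Hom(P,Q), (g,h) ↦ hf − fg  (1)

is surjective. We use the following standard facts.

**(F1)** Corners and quotients of finite algebras are finite. In particular, A is infinite if the quiver of a corner contains a double arrow between distinct vertices, or a 4-cycle with alternating orientation [ALS, §2].

**(F2)** Nilpotent central elements annihilate bricks, so they may be factored out (cf. [EJR]).

**(F3)** [AIR, DIJ, As] A rigid complex is determined by its class in K₀(proj A). If it is minimal, its terms have no common summand and its differential has a dense orbit under Aut(P) × Aut(Q). The algebra is finite if and only if it has finitely many indecomposable rigid complexes. In that case every class in K₀(proj A) is the class of a rigid complex.

So to prove finiteness it suffices to show that a general map P → Q, where P and Q have no common summand, splits into complexes of bounded size.

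Our blocks are symmetric algebras with a duality fixing the simple modules. Their quivers are therefore symmetric, and the two terms of a complex may be interchanged.

**Proof of Theorem B.** We lift complexes, in the spirit of [Ri]. Let O = W(F), and let A be the cyclotomic KLR algebra over O. It is a finitely generated O-module.

Lift the finitely many indecomposable rigid complexes over A_F to complexes T₁, …, T_m over A. The cokernel of (1) commutes with base change. By Nakayama's lemma, a direct sum of the Tᵢ that is rigid over F is rigid over O, and hence over K.

The space K₀(proj A_K) ⊗ ℚ is spanned by the classes of the modules A_K e(**i**), because the formal characters of the simple modules are linearly independent. These projectives are defined over O.

Let U be an indecomposable rigid complex over A_K. Some positive multiple r[U] comes from K₀(proj A) = K₀(proj A_F). By (F3), it is the class of a rigid direct sum of complexes Tᵢ ⊗ K, and this sum is isomorphic to U^r. Thus U is a summand of one of the finitely many Tᵢ ⊗ K. ∎

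**Lemma 1.** *Let A be finite and let a, b, c be distinct vertices. If α: P_b → P_a and γ: P_b → P_c do not lie in rad², then f = (α,γ): P_b → P_a ⊕ P_c is rigid.*

*Proof.* The group Aut(P_b) × Aut(P_a ⊕ P_c) equals (F^×)³ ⋉ U with U unipotent. By (F3) it has a dense orbit, consisting of rigid maps.

There are no double arrows. So the torus translates of the U-stable affine space f + rad² form a dense open set, and only the scalars in the torus stabilise this space. Hence U has a dense orbit on f + rad². Orbits of unipotent groups on affine varieties are closed, so this orbit contains f. ∎

**Mutation.** Let A be basic and symmetric, and fix a vertex b. Put C = End(P_b) and M_μ = Hom(P_b,P_μ).

For μ ≠ b, let T_μ = (Q_μ → P_μ) be the minimal right add(P_b)-approximation. Thus Hom(P_b,Q_μ) → M_μ is a projective cover of C-modules. Put T_b = P_b[1]. The sum of all the T_μ is the Okuyama–Rickard tilting complex. We call its endomorphism algebra A′ the *mutation of A at b*. The centre of A acts on this complex, so it maps to the centre of A′.

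**Lemma 2.** *The following hold, compatibly with the action of the centre of A.*

(a) *For μ ≠ b, the module M′_μ := Hom(T_b,T_μ) is the syzygy Ω_C M_μ. A map P_μ → P_ν, together with a lift of M_μ → M_ν to the projective covers, defines a map T_μ → T_ν.*

(b) *A′/(e_b) ≅ A/(e_b).*

*Proof.* Part (a) is immediate from the definitions. For (b), send a chain map T_μ → T_ν to its degree zero component, modulo maps factoring through add(P_b). This is surjective by (a). If the component factors through add(P_b), a homotopy makes it zero, and then the chain map factors through Q_μ[1]. The converse is clear. ∎

## 3. The blocks B(k,w)

We use the KLR grading, in which the generators y_r have degree 2. Let Eᵢ and Fᵢ, for i ∈ ℤ/2, be the exact biadjoint restriction and induction functors. The elements

zᵢ = Σ_**j** Σ_{r: j_r = i} y_r e(**j**)

are central of degree 2.

**(H1)** [BK2] Let p = 0. The graded decomposition numbers d_{λμ} are the coefficients of the canonical basis vector G(μ) of the Fock space. They lie in vℕ[v] for λ ≠ μ, and Hom(P_μ,P_ν) has graded dimension Σ_λ d_{λμ}d_{λν}. The operator fᵢ adds an i-node with coefficient v^N, where N is the number of addable i-nodes above it minus the number of removable i-nodes above it.

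**(H2)** [CR, §§5–6; KK] Let i ≡ k mod 2. For the corresponding sl₂, the blocks B(k,w) and B(k+1,w) have weights k+1 and −(k+1). The functor Eᵢ maps B(k,w) to B(k+2, w−k−2).

- The Rickard complex, with Fᵢ^{(k+1+r)}Eᵢ^{(r)} in degree −r, is a derived equivalence from B(k,w) to B(k+1,w). There is a similar one in the other direction.
- The functor Fᵢ^{(k+1)} is an equivalence between the Serre subcategories killed by Eᵢ and by Fᵢ, respectively.
- Let k ≥ w−1 and let Q be projective in B(k,w). Then End(Fᵢ^{(r)}Q) is free over End(Q). A basis is given by the Schur polynomials in the r new generators y whose shapes fit in an r × (k+1−r) box. For r = 1, the elements 1, zᵢ, …, zᵢ^k therefore form a basis.

**(H3)** Let k ≥ w−1, so that B(k,w) is a RoCK block.

- [Ev] A corner of B(k,w) is graded Morita equivalent to 𝒲_w = F[x₁,…,x_w]/(x₁²,…,x_w²) ⋊ S_w, where deg x_j = 2. If p = 0 or p > w, so is B(k,w) itself.
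- [EK] In every characteristic, B(k,w) is graded Morita equivalent to the Turner double D = ⊕_j S(n,w−j) ⊗ S(n,j)*, for n ≥ w. Here S(n,j) is the Schur algebra, and the j-th summand has degree 2j.
- [LM] The 2-regular partitions in the block are the κ_k + 2μ with μ ⊢ w. We have G(κ_k + 2μ) = Σ v^{|β|} c^μ_{αβ} λ(α,β). Here c denotes Littlewood–Richardson coefficients, and λ(α,β) is obtained from κ_k by adding 2α to the rows and 2β to the columns.

We also need a self-extension of the trivial module. Let Yₙ = F[ε]/(ε²), with residue sequence 0101…, with all ψ_r = 0, and with y_r = (r−1)ε. The KLR relations reduce to

y₁ = 0, (y_r − y_{r+1})² = 0, y_r − 2y_{r+1} + y_{r+2} = 0,

and these hold. The element z₀ acts as 6ε on Y₅ and as 12ε on Y₇.

**Lemma 3.** *Let k = w−2 or (k,w) = (0,3). Then each of B(k,w) and B(k+1,w) is Morita equivalent to the mutation of the other at one vertex, called exceptional.*

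*In B(k,w), the exceptional projective is FᵢQ, where Q is the indecomposable projective of B(w,0) or B(2,1), respectively. For k = w−2, its endomorphism ring is F[zᵢ]/(zᵢ^{w+1}).*

*Proof.* The block containing Q has one simple module and is killed by Eᵢ. So exactly one simple of B(k,w) is not killed by Eᵢ, and exactly one simple of B(k+1,w) is not killed by Fᵢ. Their projective covers are FᵢQ and Fᵢ^{(k+2)}Q.

The Rickard complex in either direction has two terms. It matches the remaining simples, and it sends the class of one exceptional projective to minus the class of the other.

By (F3), the exceptional projective therefore goes to P_b[1], with b exceptional. Every other indecomposable projective goes to a complex Q_μ → P_μ with Q_μ ∈ add(P_b). Rigidity of the sum says that this map is an approximation. The last assertion follows from (H2). ∎

## 4. The infinite blocks

In §§4.1–4.3 we work over any algebraically closed field of characteristic zero. By Theorem B, the conclusions hold for all p.

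### 4.1. The blocks with w ≥ 5 and k ≥ 2

Consider the partitions

μ = (w−1,1), (w−2,2), (w−3,2,1), (w−2,1,1).

Cyclically consecutive ones contain a common partition of w−1. By (H1) and (H3), in a RoCK block there is a nonzero map of degree 2 between the corresponding projectives, and there are no maps of degree 1. So these four vertices form a cycle in the quiver.

Now let k ≥ 2 and i ≡ k. Each μ has at most k+1 rows, so κ_k + 2μ has no removable i-node. Hence Eᵢ kills the corresponding simple module, and Fᵢ^{(k+1)} sends it to the simple labelled by κ_{k+1} + 2μ. By (H2), the groups Ext¹ between the four simples do not depend on k ≥ 2. So B(k,w) is infinite by (F1).

### 4.2. The blocks B(1,w) for w ≥ 4 and B(0,w) for w ≥ 5

For partitions of n, write [ν] = (n−|ν|, ν). Write ≡ for congruence modulo the span of the partitions with more than four boxes below the first row. This span is stable under f₀ and f₁, and it contains G(λ) whenever it contains λ. So the usual algorithm for the canonical basis works modulo it.

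For odd n ≥ 7, put uₙ = G(n−1,1) and u′ₙ = G(n−3,3). We claim that

uₙ ≡ [1] + v[1³], u′ₙ ≡ [3] + v[1³].

For n = 7 this is (H3). The inductive step follows from

f₁f₀u′ₙ ≡ [3] + v[1³], f₁f₀uₙ ≡ [1] + [3] + 2v[1³].

For even n ≥ 8 we have G[21] ≡ [21], because no other partition in its block survives the truncation.

For **odd n ≥ 9** we obtain:

- G[2] ≡ f₀^{(2)}u_{n−2} ≡ [2] + v[1²] + v²[21] + v[21²] + v²[1⁴];
- G[4] ≡ f₀^{(2)}u′_{n−2} ≡ [4] + v[31] + v[21²] + v²[1⁴];
- G[21] ≡ f₁G(n−4,2,1) ≡ [21] + v[31] + v²[2²] + v³[21²].

Take the corner on the vertices [2], [4], [31], [21]. Maps of degree 1 join [31] to both [4] and [21]. Maps of degree 2 join [2] to both [4] and [21]. The latter are arrows, because no map of degree 1 in this corner involves [2]. This gives a 4-cycle.

For **even n ≥ 10** we obtain:

- G[2] ≡ f₁G(n−3,2) ≡ [2] + v[3] + v[1²] + v²[1³] + v[31] + v²[2²] + (v+v³)[21²] + v²[1⁴];
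- G[3] ≡ f₀u′_{n−1} ≡ [3] + v[4] + v²[31] + v[1³] + v²[21²] + v³[1⁴];
- G[4] ≡ f₁G(n−5,4) ≡ [4] + v[31] + v[21²] + v²[1⁴].

So [2], [3], [4], [31] form a 4-cycle of arrows of degree 1. In both cases the block is infinite.

### 4.3. The block B(0,4)

Put a = (71), b = (62) and c = (431). Applying f₀ to G(61), f₁f₀^{(2)} to G(41), and f₁^{(2)} to (321) gives:

G(a) = (71) + v(62) + v²(61²) + v(51³) + v²(421²) + v³(41⁴) + v²(31⁵) + v³(2²1⁴) + v⁴(21⁶),

G(b) = (62) + v(53) + v(61²) + v²(51³) + v(431) + v²(42²) + (v+v³)(421²) + v²(41⁴) + v²(3²1²) + v³(32²1) + v³(31⁵) + v³(2³1²) + v⁴(2²1⁴),

G(c) = (431) + v(42²) + v²(421²) + v²(3²2) + v³(3²1²) + v⁴(32²1).

Modulo v⁴, the graded Cartan numbers are:

| | a | b | c |
|---|---|---|---|
| a | 1+2v² | v+3v³ | 0 |
| b | v+3v³ | 1+4v² | v+2v³ |
| c | 0 | v+2v³ | 1+v² |

Suppose the block is finite. By Lemma 1, the complex T = (P_b → P_a ⊕ P_c) given by nonzero maps of degree 1 is rigid. On endomorphisms of degree 2, the map (1) goes from a space of dimension 7 onto one of dimension 5. So the chain endomorphisms of T of degree 2 form a 2-dimensional space.

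The homotopies of degree 1 also form a 2-dimensional space. They map injectively to chain maps, because Hom(T,T[−1]) is dual to Hom(T,T[1]) = 0. Hence z₀ is null-homotopic on T.

Now let X = F₁Y₇. Its only composition factors are D^{(8)} and D^a, and D^a does occur. Since F₁ is exact, Hom(T,X) = Hom(P_a,X) is a nonzero free F[ε]/(ε²)-module. The element z₀ acts on it as 12ε ≠ 0, a contradiction.

### 4.4. The blocks with k ≥ 2 and (p,w) = (3,3), (2,4) or (3,4)

First let k ≥ w−1. The degree zero part of the Turner double D is S(n,w). It acts on the degree 2 part S(n,w−1) ⊗ S(n,1)* through the coproduct, and the trace form identifies S(n,1)* with S(n,1). Hence D/D_{≥4} is Morita equivalent to the trivial extension

S ⋉ N, where S = End_{S_w}(Y), N = End_{S_{w−1}}(Y),

and Y is the sum of the Young modules Y^μ.

The following Weyl modules have length two [J]. We list the head first. Each one gives an edge in the quiver of S.

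- For (p,w) = (3,3): L(3)|L(21) and L(21)|L(1³).
- For (p,w) = (2,4): L(2²)|L(21²) and L(21²)|L(1⁴).
- For (p,w) = (3,4): L(2²)|L(1⁴).

**The cases (3,3) and (2,4).** Put b = (21) or (21²), respectively. Then Y^b is induced from a projective simple S_{w−1}-module, of dimension 1 or 2 respectively. The block of that simple contributes a direct summand Se_b ⊗ e_bS of the bimodule N.

So S ⋉ N has as a quotient the algebra of the quiver a → b ← c with a loop x at b, subject only to x² = 0. For t ∈ F, put F[x]/(x²) at b and F at a and c, and send the generators at a and c to 1 and 1+tx. These modules are pairwise non-isomorphic bricks.

**The case (3,4).** The modules V = Y^{(31)} and V′ = Y^{(21²)} are projective and simple, so they are isolated vertices of S. Also Y^{(2²)} and Y^{(1⁴)} are the projective covers of the trivial and sign modules. Restricting to S₃ and inducing back gives

Ind Res V = V² ⊕ V′ ⊕ Y^{(2²)}, Ind Res V′ = V′² ⊕ V ⊕ Y^{(1⁴)}.

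We have Ne_V = Hom_{S₄}(Ind Res V, Y), and similarly for V′. So these summands give the arrows of S ⋉ N at V and V′. Thus V, Y^{(2²)}, Y^{(1⁴)}, V′ form a 4-cycle.

**The block B(2,4).** The exceptional vertex of B(3,4) has a one-dimensional space of endomorphisms of degree 2. At the vertex μ, this space is End_{S₃}(Y^μ). Every Young module used above for w = 4 has dimension at least 3, so its restriction to S₃ is not a brick. Our bricks therefore avoid the exceptional vertex. By Lemmas 3 and 2(b), they are also bricks for B(2,4).

This proves the "only if" part of Theorem A.

## 5. The finite blocks

For w ≤ 1, and for w = 2 with p ≠ 2, finiteness is known (see §1).

### 5.1. The case p = 2 and w ≤ 3

The blocks of the alternating group Aₙ covered by B(k,w) have a Sylow 2-subgroup of A_{2w} as defect group. This group is trivial, Klein four, or dihedral of order 8. So these blocks are semisimple or tame, and tame blocks of finite groups are finite [EJR].

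We pass to Sₙ as in [KoK]. Let U be an indecomposable rigid complex over B(k,w). Then Ind Res U = U ⊗ F[Sₙ/Aₙ] is a self-extension of U, so it is isomorphic to U². By adjunction, Res U is rigid. Hence U is a summand of a complex induced from one of finitely many indecomposable rigid complexes.

### 5.2. The case p ∉ {2,3}, w ∈ {3,4} and k ≥ w−2

Denote the simple S₄-modules by 1, V = (31), W = (2²), V′ = (21²) and sgn. Let Γ be the graph consisting of the path 1 – V – V′ – sgn together with edges from W to all four of these vertices.

**Lemma 4.** *Let A have a duality fixing the simples, and suppose that dim Hom(Pᵢ,P_j) ≤ 1 for i ≠ j. Then A is finite in each of the following cases.*

(a) *A has at most three vertices.*

(b) *Nonzero maps between distinct vertices occur only along the edges of Γ, and for each ℓ ∈ {1, sgn} one of the two maps out of P_ℓ factors through the other.*

*Proof.* Divide the vertices between the two terms of a complex. The complex is then given by a representation of the bipartite graph Γ′ formed by the edges joining the two sides. A decomposition of the representation decomposes the complex. So we are done if Γ′ is a union of Dynkin diagrams. This proves (a).

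In (b), the remaining possibilities for Γ′ are the star centred at W, and a 4-cycle (W,1,V,V′) or (W,V,V′,sgn) with one pendant edge. In each case Γ′ contains both edges at some ℓ ∈ {1, sgn}, and deleting either edge leaves a union of Dynkin diagrams. Call the map that factors *long* and the other one *short*.

By duality, assume that ℓ is in degree −1. The short matrix of a general complex has maximal rank. An automorphism of the degree zero term clears the long matrix on a complement to the kernel of the short one.

If the short matrix is injective, the long edge disappears. If it is surjective, identify the complement with its target. The complex is then built additively from a representation of Γ′ minus the short edge, with the kernel placed at ℓ. In both cases the indecomposable summands have bounded size. ∎

Let A be the basic algebra of 𝒲_w. The elements

s = Σ x_j, t = Σ_{i<j} (xᵢ + x_j)(i j)

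are central. By Schur–Weyl duality, F[x]/(x₁²,…,x_w²) contains only the two-row representations (w−j, j). The multiplicity space of each is F[s]/(s^{w−2j+1}), starting in polynomial degree j.

Only the vertices 1 and sgn have endomorphism rings of dimension w+1. After twisting by the sign if necessary, Lemma 3 identifies B(w−2,w) with the mutation A′ at sgn. Here C = F[s]/(s^{w+1}).

**Weight 3.** Let V = (21). The algebra 𝒲₃/(s) is (F ⊕ V) ⋊ S₃, so Lemma 4(a) applies to A/(s).

We have M_V = F[s]/(s²) and M₁ = 0. So M′_V is cyclic over F[s] and M′₁ = 0. By Lemma 2(b), Lemma 4(a) also applies to A′/(s).

**Weight 4, k ≥ 3.** The algebra 𝒲₄/(s) is (F ⊕ V ⊕ W) ⋊ S₄. Between distinct vertices there are the following one-dimensional spaces of maps:

- in degree 2: 1–V, V–W, V–V′, V′–W and V′–sgn;
- in degree 4: 1–W, sgn–W and V–V′.

The algebra is generated in degrees 0 and 2. So the first two maps of degree 4 factor through V and V′, respectively.

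We claim that the third is a multiple of t. Modulo s, put ξ₁ = x₁+x₂, ξ₂ = x₁+x₃ and ξ₃ = x₁+x₄, which form a basis of V. On the projective (F ⊕ V ⊕ W) ⊗ V we have

t(1 ⊗ ξ₁) = −2(ξ₂ ⊗ ξ₃ + ξ₃ ⊗ ξ₂),

and cyclically. The element ξ₂ ⊗ ξ₃ − ξ₃ ⊗ ξ₂ lies in Λ²V = V′. Its image under t has the nonzero component −2(ξ₂² − ξ₃²) ⊗ ξ₁. This proves the claim, and Lemma 4(b) applies to A/(s,t).

**Weight 4, k = 2.** We have M_W = F, M_{V′} = F[s]/(s³) and M_V = M₁ = 0. Hence M′_W = sC, M′_{V′} = s³C and M′_V = M′₁ = 0.

The arrow P_{V′} → P_W induces a surjection M_{V′} → M_W. Dually, the arrow P_W → P_{V′} induces an injection M_W → M_{V′}. Up to a scalar, this lifts to multiplication by s², which maps sC onto s³C. So every map from T_sgn to another vertex factors through a generator ρ of M′_W. Dually, every map to T_sgn from another vertex factors through a generator ρ*: T_W → T_sgn.

In A, the element t acts as 0 on P_W and as −3s on P_sgn. By Lemma 2(b), in A′ we have te_W = ρ g(s) ρ* for some polynomial g. Composing with ρ gives

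−3sρ = ρ g(s) ρ*ρ.

Since ρ*ρ ∈ sC, this forces g(0) ≠ 0. Thus ρρ* ∈ (t), and every path passing through sgn between other vertices vanishes modulo t.

So in A′/(s,t) the maps among 1, V, W, V′ are those of A/(e_sgn, s, t). The maps from sgn to other vertices are spanned by ρ and one map to V′, which factors through ρ. Lemma 4(b) applies again.

### 5.3. The block B(0,3) for p ≠ 2

**Structure.** Let Q_a and Q_c be the projective covers of D^{(5)} and D^{(32)} in B(1,2). Let Q be the indecomposable projective of B(2,1). Put

P_a = F₁Q_a, P_b = F₀Q, P_c = F₁Q_c.

The decomposition numbers of B(1,2) and B(2,1) are the same as in characteristic zero. So these three projectives have the classes

- (6) + v(51) + v(41²) + v²(31³) + v²(21⁴) + v³(1⁶),
- (51) + v(42) + v²(41²) + v(31³) + v²(2²1²) + v³(21⁴),
- (42) + v(3²) + v(41²) + v²(31³) + v²(2³) + v³(2²1²).

They are the indecomposable projectives of B(0,3). Both M_a = Hom(P_b,P_a) and M_c = Hom(P_b,P_c) have graded dimension v + 2v³ + v⁵.

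By (H3), End(Q) = F[y]/(y²) and R := End(Q_a ⊕ Q_c) ≅ 𝒲₂. The algebra R is generated by loops x at a and x′ at c, and by arrows φ: Q_a → Q_c and φ*: Q_c → Q_a. Every product of a loop with an arrow is zero, and

φ*φ = −x², φφ* = −x′².

By (H2), End(P_a ⊕ P_c) = R ⊕ Rz₁, and C = End(P_b) is free over F[y]/(y²) on 1, z₀, z₀². Also Q_c = F₀^{(2)}D^{(21)}, so z₀ acts on Q_c as a nonzero multiple of x′.

By biadjunction, M = M_a ⊕ M_c is projective over R and free over F[y]/(y²). The Cartan matrix of R has rows (3,1) and (1,3). So M is free of rank one over R, generated by α+β, where α ∈ M_a and β ∈ M_c have degree 1.

Write (α+β)y = σ(α+β), with σ = λx + λ′x′ + μφ + μ′φ*. From σ² = 0 we get λ² = λ′² = μμ′. Freeness over F[y]/(y²) requires x², x′² ∈ Rσ. Together these conditions force all four coefficients to be nonzero. Rescaling the generators of R, we may take them all to be 1.

Let z be the multiple of z₀ that acts as x′ on P_c, and put α′ = xα. Then

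xα′ = α′y, φ*β = αy − α′, φα = β(y−z), φα′ = 0.  (2)

The space M_a has basis α, α′, αy, α′y. Modulo (z₀,z₁), the space M_c is spanned by β and βy, and the maps between P_a and P_c are spanned by φ and φ*.

We now work modulo (z₀,z₁) and decompose a general complex. Let n_a, n_b, n_c be its multiplicities. One vertex is alone on its side, and by duality we may choose that side. Rows of matrices are indexed by summands of the source.

**Case b.** Write a map P_b^{n_b} → P_a^{n_a} ⊕ P_c^{n_c} as

A₀α + A₁α′ + A₂αy + A₃α′y + C₀β + C₁βy.

Besides scalar changes of basis, (2) provides the following operations, for arbitrary matrices X:

- (x): A₁ += A₀X and A₃ += (A₁+A₂)X;
- (x²): A₃ += A₀X;
- (φ): C₁ += A₀X;
- (φ*): A₁ −= C₀X, A₂ += C₀X and A₃ −= C₁X;
- (y): (A₂,A₃,C₁) += X(A₀,A₁,C₀).

In each range below we reduce to identity blocks together with a representation of a path on at most three vertices. This bounds the size of the indecomposable summands.

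*Range n_b ≤ n_a.* Take A₀ = (I 0). Clear the first block of A₂ by (y). Then clear A₁, A₃ and C₁ by (x), (x²) and (φ). Only C₀ and the second block of A₂ remain.

*Range n_b ≥ n_a + n_c.* Use three row blocks, with A₀ = (I;0;0) and C₀ = (0;I;0). By (x) and (φ*), take A₁ = (0;0;A′). Clear A₂ and C₁ by (y).

If A′ has rank n_a, then (y) also clears A₃. Otherwise take A′ = (I 0). Then (y) clears the first column block of A₃, and (x²) clears its first row block. Two blocks remain, in the same columns.

*Range n_a < n_b < n_a + n_c.* Use row blocks of sizes n_a and n_b − n_a. Take A₀ = (I;0), take C₀ with block rows (0 K) and (I 0), and clear A₁ by (x) and (φ*).

By (y), clear A₂ and the first column block of C₁. By (x²) and (φ), clear the top rows of A₃ and C₁. What remains is K, the lower right block L of C₁, and the lower block N of A₃.

Apply (φ*) using only the second column block. This replaces N by N − LX and otherwise changes only the top rows of A₁ and A₂. The operations (x), (y) and (φ) restore the top rows without changing K or the bottom rows.

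So if L has full row rank, we clear N, leaving K and L. Otherwise take L = (I;0) and clear the first row block of N. This leaves K and one block of N.

**Case a.** Write a map P_b^{n_b} ⊕ P_c^{n_c} → P_a^{n_a} using A₀, …, A₃ as above and a matrix D of coefficients of φ*. We use only (x), (x²), (y) and the operation

A₃ += XD,  (3)

which comes from φ*βy = −α′y. Let U′ ⊂ F^{n_a} be the row space of D. Redundant rows of D split off.

*Range n_b ≤ n_a.* Clear A₁ and A₃. The remaining data are U′, the row space U of A₀, and a map θ: U → F^{n_a}/U given by A₂.

Since θ has maximal rank, the pair (U,θ) is a three-step flag with an isomorphism between two of its layers. The unipotent radical of the stabiliser of the flag preserves this structure. It moves a general U′ to a direct sum of subspaces of the layers, at most one of which is nonzero and proper. So the data split into pieces of dimension at most 2.

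*Range n_b > n_a.* Take A₀ = (I;0) and A₁ = (0;A′), and clear A₂ and the top of A₃. Let U be the row space of A′. By (y) and (3), the rest of A₃ matters only modulo U + U′.

If U + U′ is the whole space, only two subspaces remain. Otherwise U ∩ U′ = 0, and only one matrix remains, from U to a complement of U ⊕ U′. In both cases the summands are bounded.

**Case c.** Write a map P_b^{n_b} ⊕ P_a^{n_a} → P_c^{n_c} as C₀β + C₁βy + Dφ. Since βy factors through both β and φ, the matrix C₁ matters only modulo the row spaces of C₀ and D. This is the situation of the preceding paragraph.

Hence B(0,3) is finite.

### 5.4. The block B(1,3) for p = 3

By Lemma 3, this block is the mutation of B(0,3) at b. We keep the notation of §5.3, before factoring out the centre.

**Maps out of T_b.** The element z₀ acts on Q_a as a multiple of x, and x acts nontrivially on Hom(Q_a,Y₅). Since z₀ acts on Y₅ as 6ε = 0, it kills Q_a and P_a. With (2), this gives

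M_a ≅ (C/z)², generated by α and α′; M_c ≅ C/(z(y−z)), generated by β.

Mark the corresponding generators of the projective covers with hats. Then M′_a is generated by u = α̂z and u′ = α̂′z, and M′_c has basis γ = β̂z(y−z) and γy. Lifting x, φ and φ* according to (2), we get

xu = u′, xu′ = u′y, φu = γ, φ*γ = (uy − u′)(y−z).  (4)

**Maps between T_a and T_c.** The classes of T_a and T_c are [P_a] − 2[P_b] and [P_c] − [P_b]. By the Cartan matrix of §5.3, the endomorphism rings of T_a, T_b, T_c have dimensions 14, 6 and 4. Both Hom(T_c,T_a) and Hom(T_c,T_b) have dimension 2.

By Lemma 3, mutation at c therefore gives B(2,3), and End(T_c) is generated by a central element. Let m_a, m_b ∈ {1,2} be the minimal numbers of generators of these two Hom spaces over End(T_c). The diagonal Cartan numbers of B(2,3) are then

4, 14 − 4m_a + 4m_a² ∈ {14, 22}, 6 − 4m_b + 4m_b² ∈ {6, 14}.

Two of them are equal, because the sign automorphism exchanges the two vertices of the corner 𝒲₃. Hence m_a = 1.

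So Hom(T_c,T_a) and, by duality, Hom(T_a,T_c) are cyclic over the centre. They are generated by φ* and φ. Indeed, the radical of End(T_c) maps M′_c into Fγy, whereas (4) gives φu = γ and φ*γy = u′zy ≠ 0.

**Finiteness.** Modulo nilpotent central elements, (4) gives φ*γ = −u′y and φ(uy) = γy. So all the spanning sets and operations used in Cases a and c are available, with u, u′, γ in place of α, α′, β. Those two arguments apply unchanged.

For Case b, by duality we may consider indecomposable rigid complexes T → T_b^m with T ∈ add(T_a ⊕ T_c). Write T = (Q′ → P′) over B(0,3). Under the derived equivalence, such a complex becomes a shift of an indecomposable rigid two-term complex Q′ → P′ ⊕ P_b^m. There are finitely many of these by §5.3.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

The idea of adding hooks to a single component comes from the level two argument of [ALSW]. We carry it out using Webster's tensor product algebras.

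Write Λ = Λ′ + Λ_j. We may assume that Λ′ ≠ 0. Let T be the tensor product algebra of (Λ′,Λ_j). We use the following facts from [We, §§4–5].

1. There is an idempotent η with ηTη = ⊕_β R^Λ(β). The exact induction functors Fᵢ preserve add(Tη).
2. T is standardly stratified. Each algebra R^{Λ′}(β′) ⊗ R^{Λ_j}(γ) is Morita equivalent to a corner of a quotient of T. The simple module L′ ⊠ L corresponds to the simple head h(L′,L) of Δ(L′ ⊠ L), where Δ is the exact standardisation functor. Every simple T-module arises in this way.
3. FᵢΔ(X′ ⊠ X) surjects onto Δ(X′ ⊠ FᵢX).

Put μ = Λ − β + dδ. Since μ is a weight of V(Λ), the module Tη has an indecomposable summand P of weight μ. Let h(L′,L₀) be its head.

We claim that L₀ lies in a type A block of weight 0. Otherwise μ + δ would be a weight of V(Λ′) ⊗ V(Λ_j). Its dominant Weyl conjugate would then be at most Λ. So μ + δ would be a weight of V(Λ) by [Kac, Proposition 12.5], contradicting the definition of d.

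Thus L₀ is projective, and its weight ν in V(Λ_j) is extremal. Let B be the block corresponding to ν − dδ. It is a type A block of weight d.

By the Frenkel–Kac construction, V(Λ_j)_{ν−dδ} is generated from V(Λ_j)_ν by the negative half of the homogeneous Heisenberg algebra, which lies in U(𝔫⁻). So the classes of the projective B-modules F_{i₁}⋯F_{i_m}L₀ span K₀(proj B) ⊗ ℂ. Hence every simple B-module L is a quotient of one of these modules.

By fact 3, h(L′,L) is a quotient of F_{i₁}⋯F_{i_m}P. By fact 1, its projective cover lies in add(Tη). So the corner of T on the vertices h(L′,L), as L runs over the simple B-modules, is Morita equivalent to a corner of R^Λ(β).

By fact 2, this corner has a quotient Morita equivalent to End(P_{L′}) ⊗ B. Factoring out the radical of the local algebra End(P_{L′}) gives B.

The final assertion follows from (F1), together with [ALS] for e ≥ 3 and Theorem A for e = 2. ∎
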